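\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Zero-cycles on cubic hypersurfaces and the Hilbert scheme of two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

A smooth projective variety $X$ over a field $k$ has a \emph{decomposition of the diagonal} if
$$\Delta=X\times z+Z$$
in the Chow group of $X\times X$, where $z$ is a zero-cycle and $Z$ is supported on $D\times X$ for some closed subset $D\neq X$. Equivalently, the degree $CH_0(X_L)\to\Z$ is an isomorphism for every extension field $L$ of $k$ \cite{ACP}. Stably rational varieties have this property. We show that for smooth cubic hypersurfaces, of any dimension at least 2 and over any field, the property is numerical: a decomposition modulo numerical equivalence implies one in the Chow group. If the cubic contains a line, it is enough to find a single cycle on $D\times X$ with a certain intersection number not divisible by 4 (Theorem \ref{diagonal}).

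The reason is that correspondences act on the zero-cycles of a cubic much as they act on an elliptic curve. On the 2-primary part of the group of zero-cycles of degree zero, every correspondence $\Gamma$ satisfies a Cayley--Hamilton equation
$$\Gamma^2-t(\Gamma)\,\Gamma+q(\Gamma)=0,$$
whose coefficients are intersection numbers (Theorem \ref{quadratic}). The equation has degree 2, although the middle Betti number of the cubic grows exponentially with the dimension. It gives decompositions of the diagonal for cubics in every dimension, including all the Klein cubics. It also shows that whenever a complex cubic has no decomposition of the diagonal, part of its Hodge structure is a stable birational invariant.

Why cubics? Very general complex hypersurfaces of degree at least 4 are now known to have no decomposition of the diagonal, by Hotchkiss \cite{Hotchkiss} and B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ}. So only degree 3 remains. Engel, de Gaay Fortman and Schreieder proved the same statement for very general cubic threefolds \cite{EGFS}, while Tschinkel and Zhang found stably rational smooth cubics in every dimension at least 3 \cite{TZ}. We do not decide whether a very general cubic of dimension at least 4 is stably rational. What we obtain for that problem is an equivalence: a cubic over $\C$ has no decomposition of the diagonal exactly when certain counts of secant lines are all even.

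The closest earlier result is due to Voisin \cite[Theorem 1.1]{Voisin}. She showed that a cohomological decomposition of the diagonal of a smooth complex cubic implies one in the Chow group, provided that $H^*(X,\Z)$ modulo algebraic classes has no 2-torsion. That hypothesis holds in odd dimension, in dimension 4, and for very general cubics. Mboro treated cubic threefolds in odd characteristic \cite{Mboro}, and Shen gave criteria in dimensions 3 and 4 using the variety of lines \cite{Shen}. Voisin's proof uses the third point of a secant line, as do Galkin and Shinder \cite{GS}, together with Totaro's calculation of the cohomology of the Hilbert scheme $X^{[2]}$ \cite{Totaro}. We keep the secant lines. We replace the cohomological argument by a congruence between intersection numbers on $X^{[2]}$, in which some of Totaro's classes reappear. This removes the hypotheses on the cubic and on the field, and it produces the quadratic equation.

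\section{Secant lines}
\label{secant}

We begin with a short proof that every correspondence coming from $X^{[2]}$ acts on zero-cycles of degree zero as an integer. Expressing that integer in terms of the correspondence alone takes more work, and is done in section \ref{parity}.

Throughout, $k$ is a field, $n\geq 2$, and $X$ is a smooth cubic hypersurface in $\P=\P^{n+1}_k$, with hyperplane class $h$. A \emph{correspondence} is an element $\Gamma$ of $CH_n(X\times X)$. It acts from the first factor to the second. We write $\Gamma^t$ for its transpose, $d(\Gamma)$ for its degree over the first factor, and $\Gamma\cdot\Gamma'$ for an intersection number. For a field $L$ over $k$, let
$$A(L)=\ker(\deg\colon CH_0(X_L)\to \Z).$$
Write $\Gamma\sim\Gamma'$ if the two correspondences act in the same way on $A(L)$ for all $L$.

Two kinds of correspondences satisfy $\Gamma\sim 0$. The first are those supported on $D\times X$ with $D\neq X$ closed, because zero-cycles can be moved off $D$. The second are sums of products $\alpha\times\beta$. These include all restrictions of classes on $\P\times X$ or on $X\times \P$.

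Let $W=X^{[2]}$, a smooth projective variety of dimension $2n$. The universal subscheme over $W$ is the blow-up $\tau\colon Y\to X\times X$ of the diagonal. It maps to $X$ by the first projection, and to $W$ by a flat morphism $g$ of degree 2. For $\xi$ in $CH_nW$, define a symmetric correspondence
$$\Gamma_\xi=\tau_*g^*\xi.$$

A subscheme of length 2 spans a line in $\P$. These lines form a $\P^1$-bundle $M\to W$, the bundle of lines in a rank 2 subbundle $\mathcal U$ of $O_W^{\oplus n+2}$. Pulling $\xi$ back to $M$ and pushing forward to $\P$ gives a multiple $s(\xi)[\P]$. Thus $s(\xi)$ counts the lines of the family through a general point of $\P$, and
$$s(\xi)=\deg(\xi\cdot\sigma),\qquad \sigma=c_n(O_W^{\oplus n+2}/\mathcal U).$$

\begin{theorem}
\label{scalar}
For every $\xi$ in $CH_nW$, we have $\Gamma_\xi\sim (s(\xi)-2d(\Gamma_\xi))\,\Delta$.
\end{theorem}

\begin{proof}
The universal subscheme $Y$ is a divisor in $M$. So the inverse image of $X$ in $M$ is a divisor $Y+V$, with $V$ effective. Let $W_0\subset W$ be the closed subset where the line lies in $X$. The variety of lines on $X$ has dimension $2n-4$ \cite{AK}, and hence $W_0$ has dimension $2n-2$. Over $W-W_0$, the divisor $V$ is a section of $M$. The part of $M$ over $W_0$ has dimension $2n-1$, and so it contains no component of $V$.

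Since $W$ is smooth, intersection with $\xi$ is an operator $\xi\cap$ on the Chow groups of every scheme of finite type over $W$. It lowers dimension by $n$, and commutes with proper pushforward, flat pullback and Gysin maps \cite[sections 8.1 and 17.4]{Fulton}. Let each of $D_1,D_2$ be one of $Y$, $V$ or $Y+V$. Then $D_1\times_WD_2$ has dimension $2n$, and so it is a proper intersection of two divisors in $M\times_WM$. It maps to $X\times X$. Let $[D_1,D_2]$ be the pushforward of $\xi\cap[D_1\times_WD_2]$ to $X\times X$. This correspondence is additive in each argument.

The class $[Y+V,D_2]$ is the restriction of a class on $\P\times X$, namely the pushforward of $\xi\cap[M\times_WD_2]$. Likewise $[D_1,Y+V]$ is restricted from $X\times\P$. Therefore
$$[Y,Y]\sim-[V,Y]\sim[V,V].$$

The cycle $Y\times_WY$ is the sum of the diagonal of $Y$ and the graph of the covering involution. So
$$[Y,Y]=d\Delta+\Gamma_\xi,$$
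where $d=d(\Gamma_\xi)$ and $d[X]$ is the pushforward of $\xi\cap[Y]$ to $X$. The cycle $V\times_WV$ is the sum of the diagonal of $V$ and the pullback to $M\times_WM$ of a $(2n-2)$-cycle $w$ on $W_0$. The first summand contributes $d'\Delta$ to $[V,V]$, where $d'[X]$ is the pushforward of $\xi\cap[V]$. For the second, represent $\xi\cap w$ by an $(n-2)$-cycle on $W_0$. The lines parametrized by its support sweep out a closed subset $D\subset X$ of dimension at most $n-1$, and the contribution is supported on $D\times D$. Hence $\Gamma_\xi\sim(d'-d)\Delta$.

Finally, $(d+d')[X]$ is the pushforward of $\xi\cap[Y+V]$. This is the restriction of $s(\xi)[\P]$ to $X$, and so $d+d'=s(\xi)$.
\end{proof}

Let $j\colon E\to Y$ be the exceptional divisor, the bundle of lines in $TX$. Its class is $g^*e$, where $e=-c_1(g_*O_Y)$. We also write $e$ for its restriction $c_1O(-1)$ to $E$. Let $h_1,h_2$ be the two hyperplane classes on $X\times X$ or on $Y$. Both restrict to $h$ on $E$.

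The bundle $g^*\mathcal U$ contains $O(-h_1)$ as a subbundle, and the map from $O(-h_2)$ to the quotient has zero divisor $E$. So the Chern roots of $g^*\mathcal U^*$ are $h_1$ and $h_2-E$. This gives
\begin{equation}
\label{roots}
g^*\sigma=\sum_{i=0}^nh_1^i(h_2-E)^{n-i},\qquad g^*c_2(\mathcal U)=h_1(h_2-E).
\end{equation}
We will use the polynomial identity
\begin{equation}
\label{binomial}
\sum_{i=0}^nh^i(h-e)^{n-i}=\frac{h^{n+1}-(h-e)^{n+1}}{e}=\sum_{i=0}^n\binom{n+1}{i}h^i(-e)^{n-i}.
\end{equation}
As a first application, we recover the standard bounds on the exponent of $A(L)$ (compare \cite{CL}).

\begin{corollary}
\label{exponent}
For every curve $C\subset X$, the groups $A(L)$ are killed by $2\deg C$. In particular they are killed by 6, and by 2 if $X$ contains a curve of degree prime to 3.
\end{corollary}

\begin{proof}
Let $E_C$ be the part of $E$ over $C$, and let $\xi=g_*[E_C]$. Then $\Gamma_\xi$ is supported on the diagonal of $C$, and so it is zero. On $E_C$, the class $h(-e)^{n-1}$ has degree $\deg C$, while $(-e)^n$ has degree $-c_1(TX)\cdot C=-(n-1)\deg C$. By \eqref{roots} and \eqref{binomial}, $s(\xi)=2\deg C$. Now apply Theorem \ref{scalar}. Since this formula is linear in $C$, it also applies to the 1-cycle $h^{n-1}$ of degree 3.
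\end{proof}

\section{Main results}

By Corollary \ref{exponent}, the 2-primary part $A_2(L)=A(L)\otimes\Z[1/3]$ is a vector space over $\F_2$. Correspondences with coefficients in $\Z[1/3]$ act on it. Congruences modulo 2 or 4 will be understood in $\Z[1/3]$. Put
$$\Sigma=\sum_{i=0}^nh_1^ih_2^{n-i},\qquad \pi=\Delta-\frac13\Sigma.$$
The correspondence $\pi$ is symmetric and idempotent, and it acts as the identity on $A_2(L)$. For a correspondence $\Gamma$, let $\Gamma_0=\pi\circ\Gamma\circ\pi$, and define
$$t(\Gamma)=\Gamma\cdot\pi,\qquad q(\Gamma)=\frac12\,\Gamma_0\cdot\Gamma_0.$$
For $k=\C$, the image of $\pi$ on homology is the primitive part $H$ of $H_n(X,\Z[1/3])$, a unimodular lattice. If $\Gamma_0$ acts on $H$ by $a$, with adjoint $a^*$, then the Lefschetz formula gives
\begin{equation}
\label{lefschetz}
t(\Gamma)=(-1)^n\tr(a),\qquad 2q(\Gamma)=(-1)^n\tr(aa^*).
\end{equation}

\begin{theorem}
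\label{half}
For every $\xi$ in $CH_n(X^{[2]})$,
$$t(\Gamma_\xi)\equiv 2s(\xi)\pmod 4.$$
Hence $\Gamma_\xi$ acts on $A_2(L)$ as multiplication by $t(\Gamma_\xi)/2$. If $\Gamma_\xi$ is numerically trivial, then it acts as zero on the whole group $A(L)$.
\end{theorem}

\begin{theorem}
\label{quadratic}
Let $X$ be a smooth cubic hypersurface of dimension at least 2 over a field, and let $\Gamma$ be any correspondence on $X$. Then $q(\Gamma)$ lies in $\Z[1/3]$, and for every extension field $L$ the following identities hold on $A_2(L)$:
$$\Gamma+\Gamma^t=t(\Gamma),\qquad \Gamma\circ\Gamma^t=q(\Gamma),\qquad \Gamma^2-t(\Gamma)\,\Gamma+q(\Gamma)=0.$$
If $\Gamma$ is numerically trivial, then $\Gamma^2$ acts as zero on $A(L)$.
\end{theorem}

\begin{theorem}
\label{diagonal}
Let $X$ be a smooth cubic hypersurface of dimension $n\geq2$ over a field. The following are equivalent.
\begin{enumerate}
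\item[(1)] $X$ has a decomposition of the diagonal.
\item[(2)] $X$ has a decomposition of the diagonal modulo numerical equivalence, with integer coefficients.
\end{enumerate}
If $X$ contains a curve of degree prime to 3, for example a line, these are also equivalent to each of the following.
\begin{enumerate}
\item[(3)] For some closed subset $D\neq X$, there is a correspondence $Z$ supported on $D\times X$ with $q(Z)$ odd.
\item[(4)] For some closed subset $D\neq X$, there is an $n$-dimensional subvariety $T$ of $X^{[2]}$, parametrizing subschemes with support in $D$, such that $s(T)$ is odd.
\end{enumerate}
\end{theorem}

For very general hypersurfaces, Voisin has related stable birational types to Hodge structures, assuming that there is no cohomological decomposition of the diagonal \cite{Voisinstable}. The quadratic equation gives an integral statement of this kind for every smooth cubic.

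\begin{corollary}
Let $X$ be a smooth complex cubic with no decomposition of the diagonal, and let $X'$ be a smooth projective variety stably birational to $X$. Then there are morphisms of Hodge structures
$$H\to H_n(X',\Z[1/3])\to H$$
whose composite is not nilpotent modulo 2. In particular, if the only Hodge endomorphisms of $H\otimes\Q$ are scalars, then the Hodge structure $H\otimes\Z_{(2)}$ is a direct summand of $H_n(X',\Z_{(2)})$.
\end{corollary}

\begin{proof}
A birational map $X\times\P^u\dashrightarrow X'\times\P^v$ gives algebraic correspondences from $X$ to $X'$ and back, preserving the degree in homology, whose composite $\Gamma$ satisfies $\Gamma\sim\Delta$ \cite[Example 16.1.11]{Fulton}. Let $a$ be the action of $\Gamma_0$ on $H$. Suppose that $a^m\equiv0\pmod 2$. By \eqref{lefschetz}, $q(\Gamma_0^m)$ and $t(\Gamma_0^m)$ are even. Theorem \ref{quadratic} then says that $\Gamma_0^{2m}$ is zero on $A_2(L)$. But it acts as the identity, and so $A_2(L)=0$ for all $L$. Since $X$ contains a line, $A(L)=0$ for all $L$, contrary to our assumption. For the last statement, $a$ is a scalar, and we have shown that it is odd.
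\end{proof}

\begin{example}
\label{klein}
Let $f$ be a nonsingular complex cubic form in $n+2\geq4$ variables. Suppose that $f$ is invariant under a linear map $\varphi$, of finite order prime to 3, which does not have 1 as an eigenvalue. Then the cubic $X=\{f=0\}$ has a decomposition of the diagonal.

Indeed, an eigenvector $v$ with eigenvalue $\lambda$ satisfies $f(v)=\lambda^3f(v)$, and $\lambda^3\neq1$. So $X$ contains all the projectivized eigenspaces, and the fixed locus of $\varphi$ on $X$ has Euler characteristic $n+2$. The graph $\Gamma$ of $\varphi$ therefore has $t(\Gamma)=(n+2)-(n+1)=1$. By Theorem \ref{quadratic}, $\varphi+\varphi^{-1}=1$ on the $\F_2$-vector space $A(L)$. Hence $\varphi^3=1$ there. Since the order of $\varphi$ is prime to 3, we get $\varphi=1$ on $A(L)$, and then $\varphi+\varphi^{-1}=1$ forces $A(L)=0$.

This applies to the Klein cubic
$$x_1^2x_2+x_2^2x_3+\cdots+x_N^2x_1=0$$
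for every $N\geq4$. The number $(-2)^N-1$ is odd, its absolute value exceeds $3N$, and the largest power of 3 dividing it divides $3N$. So it has a prime factor $p\geq5$. Let $\varphi$ multiply $x_i$ by $\zeta^{(-2)^i}$, where $\zeta$ is a primitive $p$th root of unity. The same conclusion holds for every smooth cubic whose equation is invariant under this $\varphi$. Unlike Colliot-Th\'el\`ene's examples in all dimensions \cite{CT}, these equations are not required to be sums of forms in separate variables.
\end{example}

\section{Counting secant lines modulo 2, and proof of Theorem \ref{half}}
\label{parity}

Fix $\xi$ in $CH_nW$, and write $\Gamma=\Gamma_\xi$ and $s=s(\xi)$. For a homogeneous polynomial $\phi$ in $\Z[h,e]$ of degree $n-1$, viewed as a class on $E$, put
$$\langle\phi\rangle=\deg(g^*\xi\cdot j_*\phi).$$
We write $\{\ \}_{n-1}$ for the part of degree $n-1$ of a power series. The first lemma is a form of the double point formula for the projection of $X$ to $\P^n$.

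\begin{lemma}
\label{double}
We have $2s=\Gamma\cdot\Sigma-\Gamma\cdot\Delta-2\langle\gamma\rangle$, where
$$\gamma=\left\{\frac{h(1+h)^{n+1}}{(1+3h)(1+e)}\right\}_{n-1}.$$
\end{lemma}

\begin{proof}
Expand the first formula in \eqref{roots} in powers of $E$. The constant term is $\tau^*\Sigma$. The other terms are pushed forward from $E$, and \eqref{binomial} computes them:
$$g^*\sigma=\tau^*\Sigma-j_*\left\{\frac{(1+h)^{n+1}}{1+e}\right\}_{n-1}.$$
By the key formula for a blow-up \cite[Proposition 6.7(a)]{Fulton},
$$\tau^*\Delta=j_*c_{n-1}(TX/O(-1))=j_*\left\{\frac{(1+h)^{n+2}}{(1+3h)(1+e)}\right\}_{n-1}.$$
Since $(1+h)/(1+3h)-1=-2h/(1+3h)$, adding these gives
$$g^*\sigma+\tau^*\Delta=\tau^*\Sigma-2j_*\gamma.$$
Intersect with $g^*\xi$, and use that $g$ has degree 2.
\end{proof}

The term $\langle\gamma\rangle$ depends on how $\xi$ meets the exceptional divisor. The point is that its parity depends only on $\Gamma$.

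\begin{lemma}
\label{correction}
We have $\langle\gamma\rangle\equiv\Gamma\cdot\Sigma\pmod2$.
\end{lemma}

\begin{proof}
In the polynomial ring $\F_2[h,e]$, let $\phi\mapsto\phi'$ be the involution that fixes $e$ and sends $h$ to $h'=h+e$. We claim that $\langle\phi\rangle$ is even whenever $\phi=\phi'$ modulo 2. The invariant ring is generated by $e=h+h'$ and $hh'$. So we can assume that $\phi=\psi(e,h(h-e))$ for an integral polynomial $\psi$. By \eqref{roots},
$$j_*\phi=g^*\big(e\,\psi(e,c_2(\mathcal U))\big).$$
The intersection number of two classes pulled back by $g$ is even, which proves the claim.

Modulo 2, we have $\gamma=\sum_{i=0}^{n-2}\binom ni h^{i+1}e^{n-2-i}$, and so
$$e^2\gamma=h(h^n+h'^n)+neh^n.$$
Adding the image of this equation under the involution and dividing by $e$, we get
\begin{equation}
\label{defect}
e(\gamma+\gamma')=(n+1)(h^n+h'^n).
\end{equation}

Suppose that $n$ is odd. Then $\gamma=\gamma'$, and so $\langle\gamma\rangle$ is even. Also $\Gamma\cdot\Sigma$ is even, because $\Gamma$ is symmetric and transposition exchanges the terms of $\Sigma$ in pairs.

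Suppose that $n=2m$. By the same symmetry, $\Gamma\cdot\Sigma\equiv\Gamma\cdot(h_1h_2)^m\pmod 2$. By \eqref{roots},
$$g^*c_2(\mathcal U)^m=(h_1h_2)^m+j_*\kappa,\qquad \kappa=h^m\,\frac{(h-e)^m-h^m}{e}.$$
Intersecting with $g^*\xi$ shows that $\Gamma\cdot(h_1h_2)^m\equiv\langle\kappa\rangle\pmod2$. Modulo 2, we have $e\kappa=(hh')^m+h^n$, and so $e(\kappa+\kappa')=h^n+h'^n$. By \eqref{defect}, $\gamma+\kappa$ is invariant. Therefore $\langle\gamma\rangle\equiv\langle\kappa\rangle\equiv\Gamma\cdot\Sigma\pmod 2$.
\end{proof}

Over $\C$, the invariant monomials $e^i(eh+h^2)^m$ in this proof are the classes $e^i(e^mu+e^{m-1}\mathrm{Sq}^2u+\cdots+\mathrm{Sq}^{2m}u)$ for $u=h^m$. They are among Totaro's generators for the kernel of the mod 2 pushforward from the exceptional divisor to $X^{[2]}$ \cite[Theorem 2.1]{Totaro}.

\begin{proof}[Proof of Theorem \ref{half}]
By Lemma \ref{double},
$$\frac12\,t(\Gamma)=\frac12\,\Gamma\cdot\Delta-\frac16\,\Gamma\cdot\Sigma=-s-\langle\gamma\rangle+\frac13\,\Gamma\cdot\Sigma.$$
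By Lemma \ref{correction}, the right side is congruent to $s$ modulo 2. This proves the congruence, and Theorem \ref{scalar} gives the action on $A_2(L)$.

Suppose that $\Gamma$ is numerically trivial. Then it acts as zero on $A_2(L)$, and it remains to consider the 3-primary part of $A(L)$. By Corollary \ref{exponent}, that part is killed by 3, and it vanishes unless every curve on $X$ has degree divisible by 3. So assume the latter. The polynomial $\gamma$ is divisible by $h$. By the projection formula for $E\to X$, the number $\langle\gamma\rangle$ is the degree of a 1-cycle on $X$, hence a multiple of 3. Lemma \ref{double} gives $s=-\langle\gamma\rangle\equiv0\pmod3$. Also $3d(\Gamma)=\Gamma\cdot h_1^n=0$. By Theorem \ref{scalar}, $\Gamma$ acts as zero on the 3-primary part.
\end{proof}

\section{Symmetric correspondences, and proof of Theorem \ref{quadratic}}

To apply Theorem \ref{half}, we need to know which correspondences come from the Hilbert scheme. Let $U=X\times X-\Delta$. It is an \'etale double cover of the open subset $B\subset W$ of reduced subschemes.

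\begin{lemma}
\label{descend}
A correspondence whose restriction to $U$ is pulled back from $CH_nB$ has the form $\Gamma_\xi$. In particular, this holds for the class of any $n$-cycle on $X\times X$ which is equal to its transpose as a cycle.
\end{lemma}

\begin{proof}
Extend the class on $B$ to a class $\xi$ on $W$. By the localization sequence, the given correspondence differs from $\Gamma_\xi$ by a multiple of $\Delta$. But $\Delta$ itself has the required form, because $\tau_*g^*(e^n)=\tau_*(E^n)=(-1)^{n-1}\Delta$. For the second statement, an invariant cycle descends along an \'etale double cover.
\end{proof}

\begin{lemma}
\label{square}
For every correspondence $\Gamma$, there is a class $\xi$ with $\Gamma\circ\Gamma^t=\Gamma_\xi$. If $\Gamma$ is supported on $X\times D$ with $D\neq X$ closed, then $\xi$ can be represented by a cycle of subschemes with support in $D$.
\end{lemma}

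\begin{proof}
Represent $\Gamma$ by a cycle. On $X\times X\times U$, with coordinates $(u,v,x,y)$, consider the product of $\Gamma$ in the variables $(u,x)$ with $\Gamma$ in the variables $(v,y)$. Restricting this cycle to $\{u=v\}=X\times U$ by the Gysin map, and then pushing forward to $U$, gives the restriction of $\Gamma\circ\Gamma^t$ to $U$.

The involution $(u,v,x,y)\mapsto(v,u,y,x)$ acts freely and preserves the product cycle. So that cycle descends to the smooth quotient variety, in which the image of $\{u=v\}$ is the smooth subvariety $X\times B$. Restrict the descended cycle to $X\times B$ by the Gysin map, and push forward to $B$. Both operations commute with flat pullback. The resulting class on $B$ therefore pulls back to the restriction of $\Gamma\circ\Gamma^t$, and Lemma \ref{descend} applies.

If $\Gamma$ is supported on $X\times D$, then the refined Gysin map represents the class on $B$ by a cycle of pairs of points of $D$. Let $\xi$ be its closure in $W$. Then $\Gamma\circ\Gamma^t=\Gamma_\xi+c\Delta$ for some integer $c$. Both $\Gamma\circ\Gamma^t$ and $\Gamma_\xi$ are supported on $D\times D$, and so they have degree zero over the first factor. Thus $c=0$.
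\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
By Lemma \ref{descend}, $\Gamma+\Gamma^t$ has the form $\Gamma_\xi$. Since $\pi$ is symmetric, $t(\Gamma+\Gamma^t)=2t(\Gamma)$. Theorem \ref{half} gives the first identity.

Next, apply Lemma \ref{square} to the integral correspondence $9\Gamma_0$. By Theorem \ref{half}, the number $t(\Gamma_0\circ\Gamma_0^t)$ is even, and $\Gamma_0\circ\Gamma_0^t$ acts on $A_2(L)$ as half of it. Any two correspondences satisfy $\Theta\cdot\Theta'=(\Theta\circ\Theta'^t)\cdot\Delta$. Hence
$$t(\Gamma_0\circ\Gamma_0^t)=(\Gamma_0\circ\Gamma_0^t\circ\pi)\cdot\Delta=(\Gamma_0\circ\Gamma_0^t)\cdot\Delta=\Gamma_0\cdot\Gamma_0=2q(\Gamma).$$
So $q(\Gamma)$ lies in $\Z[1/3]$. Since $\pi$ acts as the identity on $A_2(L)$, we obtain the second identity. The third follows by composing the first with $\Gamma$.

If $\Gamma$ is numerically trivial, then so are $\Gamma+\Gamma^t$ and $\Gamma\circ\Gamma^t$. Both have the form $\Gamma_\xi$, and so both act as zero on $A(L)$ by Theorem \ref{half}. The same is then true of $\Gamma^2=\Gamma\circ(\Gamma+\Gamma^t)-\Gamma\circ\Gamma^t$.
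\end{proof}

\section{Decomposition of the diagonal}

\begin{proof}[Proof of Theorem \ref{diagonal}]
Recall that (1) holds if and only if $X$ has a zero-cycle of degree 1 and $A(L)=0$ for all $L$.

Clearly (1) implies (2). Conversely, suppose that $\Gamma=\Delta-X\times z-Z$ is numerically trivial, with $Z$ supported on $D\times X$. Intersecting with $h_1^n$ shows that $z$ has degree 1. The correspondence $\Gamma$ acts as the identity on $A(L)$, while its square acts as zero by Theorem \ref{quadratic}. So $A(L)=0$, and (1) holds.

From now on, assume that $X$ contains a curve of degree prime to 3. Then $X$ has a zero-cycle of degree 1, and $A(L)=A_2(L)$ by Corollary \ref{exponent}.

Suppose that (3) holds. Then $Z\circ Z^t$ acts as zero on $A(L)$, because $Z$ does. It also acts as the odd number $q(Z)$, and so $A(L)=0$. Suppose instead that (4) holds. Then $\Gamma_T$ is supported on $D\times D$ and acts as zero. By Theorem \ref{scalar} it acts as an odd integer, and again $A(L)=0$. Thus each of (3) and (4) implies (1).

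For the converses, the formula $c(TX)=(1+h)^{n+2}/(1+3h)$ gives
$$\pi\cdot\pi=t(\Delta)=\deg c_n(TX)-(n+1)=\frac{(-2)^{n+2}+2}{3}\equiv2\pmod4.$$
Assume (1), so that $Z=\Delta-X\times z$ is supported on $D\times X$. Since $(X\times z)\circ\pi=0$, we have $Z_0=\pi$. Hence $q(Z)=\pi\cdot\pi/2$ is odd, which proves (3).

Finally, apply Lemma \ref{square} to $Z^t$. It gives a cycle $\xi$ of subschemes with support in $D$ such that
$$\Gamma_\xi=Z^t\circ Z=\Delta-X\times z-z\times X.$$
We have $t(X\times z)=t(z\times X)=0$, and so $t(\Gamma_\xi)=t(\Delta)\equiv2\pmod 4$. By Theorem \ref{half}, $s(\xi)$ is odd. Therefore $s(T)$ is odd for some component $T$ of $\xi$, which proves (4).
\end{proof}

\section{Cycles of half the dimension}

One case of Theorem \ref{half} has a classical meaning. Let $n=2m$, and let $S$ be a smooth subvariety of $X$ of dimension $m$. For $\xi=[S^{[2]}]$, the correspondence $\Gamma_\xi$ is $S\times S$, and $s(\xi)$ is the number of apparent double points of $S$ in $\P^{2m+1}$. The theorem says that this number has the parity of
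$$\frac12\big(3\,S\cdot S-(\deg S)^2\big),$$
which is half the discriminant of the lattice spanned by $h^m$ and $S$. Neither smoothness nor effectivity is needed for the resulting criterion.

\begin{corollary}
\label{discriminant}
Let $X$ be a smooth cubic of dimension $2m\geq 2$ over a field, containing a curve of degree prime to 3. If $X$ has an $m$-cycle $S$ such that $3\,S\cdot S-(\deg S)^2$ is not divisible by 4, then $X$ has a decomposition of the diagonal.
\end{corollary}

\begin{proof}
The cycle $S\times S$ is equal to its transpose, and so it has the form $\Gamma_\xi$ by Lemma \ref{descend}. We have $3t(S\times S)=3\,S\cdot S-(\deg S)^2$. By Theorem \ref{half}, $S\times S$ acts as the identity on $A(L)=A_2(L)$. Being a product, it also acts as zero.
\end{proof}

For complex cubic fourfolds, Corollary \ref{discriminant} is Voisin's theorem on special cubics of discriminant not divisible by 4 \cite[Theorem 5.6]{Voisin}. Part (4) of Theorem \ref{diagonal} says that the same mechanism accounts for every decomposition of the diagonal of a complex cubic, of even or odd dimension, once the secants of a half-dimensional subvariety are replaced by an $n$-dimensional family of secants of a divisor.

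\begin{thebibliography}{99}

\bibitem{AK} A.~Altman and S.~Kleiman. Foundations of the theory of Fano schemes. {\it Compositio Math.} {\bf 34} (1977), 3--47.

\bibitem{ACP} A.~Auel, J.-L.~Colliot-Th\'el\`ene, and R.~Parimala. Universal unramified cohomology of cubic fourfolds containing a plane. In {\it Brauer groups and obstruction problems}, Birkh\"auser (2017).

\bibitem{BBPZ} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka, and Z.~Zhang. Stable irrationality of quartic hypersurfaces. arXiv:2611.15702.

\bibitem{CL} A.~Chatzistamatiou and M.~Levine. Torsion orders of complete intersections. {\it Algebra Number Theory} {\bf 11} (2017), 1779--1835.

\bibitem{CT} J.-L.~Colliot-Th\'el\`ene. $CH_0$-trivialit\'e universelle d'hypersurfaces cubiques presque diagonales. arXiv:1607.05673.

\bibitem{EGFS} P.~Engel, O.~de Gaay Fortman, and S.~Schreieder. Matroids and the integral Hodge conjecture for abelian varieties. arXiv:2507.15704.

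\bibitem{Fulton} W.~Fulton. {\it Intersection theory.} Second edition, Springer (1998).

\bibitem{GS} S.~Galkin and E.~Shinder. The Fano variety of lines and rationality problem for a cubic hypersurface. arXiv:1405.5154.

\bibitem{Hotchkiss} J.~Hotchkiss. The rationality problem for hypersurfaces of degree at least five. arXiv:2610.10509.

\bibitem{Mboro} R.~Mboro. On the universal $CH_0$ group of cubic threefolds in positive characteristic. {\it Manuscripta Math.} {\bf 154} (2017).

\bibitem{Shen} M.~Shen. Rationality, universal generation and the integral Hodge conjecture. arXiv:1602.07331.

\bibitem{Totaro} B.~Totaro. The integral cohomology of the Hilbert scheme of two points. arXiv:1506.00968.

\bibitem{TZ} Y.~Tschinkel and Z.~Zhang. Universal torsors over quartic del Pezzo surfaces and stable rationality. arXiv:2608.20029.

\bibitem{Voisin} C.~Voisin. On the universal $CH_0$ group of cubic hypersurfaces. {\it J. Eur. Math. Soc.} {\bf 19} (2017), 1619--1653.

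\bibitem{Voisinstable} C.~Voisin. On the stable birational type of Fano threefolds. arXiv:2611.14417.

\end{thebibliography}

\end{document}
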